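\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\let\pa\partial
\let\eps\varepsilon
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of global existence for crossing pedestrian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of the global existence theorem of Hittmeir, Ranetbauer, Schmeiser and Wolfram for a parabolic model of two crossing pedestrian flows. The approximate solutions solve an ordinary differential equation, and their strong convergence follows from the duality of $H^1$ and $H^{-1}$. No time discretization, elliptic problem, fixed point argument or Aubin--Lions lemma is needed. The entropy inequality holds in differential form, with a larger dissipation and for a wider range of parameters. We also clarify how the potential energy has to be read on a periodic domain.
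\end{abstract}

\bigskip

\begin{small}
\textbf{Keywords:} Crossing pedestrian traffic; cross-diffusion; entropy methods.
\end{small}

\begin{small}
\textbf{AMS Subject Classification:} 35K65, 35K55, 35A01
\end{small}

\section{Introduction}

Lattice models for crowds, in which a site holds at most one person, lead to cross-diffusion systems that degenerate where all space is occupied. Such systems have no maximum principle in general. Bounded solutions are instead constructed in entropy variables, an approach going back to Ref.~\cite{BDPS} and developed into a general method in Ref.~\cite{J}. It was applied to counterflows with side-stepping in Ref.~\cite{BHRW}. Hittmeir, Ranetbauer, Schmeiser and Wolfram derived the corresponding model for crossing flows and obtained global weak solutions, see Theorem~1 of Ref.~\cite{HRSW}.

Their proof, the only one known to us, starts from an entropy estimate based on two $4\times4$ matrices. For the construction it refers to Ref.~\cite{BHRW}. There the system is discretized in time and regularized, a linearized step is solved by the Lax--Milgram lemma and the nonlinear step by Schauder's theorem. The limit then rests on a discrete entropy inequality and the generalized Aubin--Lions lemma of Ref.~\cite{ZJ}. Time-discrete regularized problems remain the usual tool for related systems, see for example Ref.~\cite{GJZ}.

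In this work we replace each of these parts by an elementary argument. The entropy estimate reduces to the inequality $aa'\ge-\frac14(a-a')^2$. The approximation is a Galerkin system of ordinary differential equations with a single parameter. Strong convergence follows by testing a sequence that converges in $H^{-1}$ with two sequences that are bounded in $H^1$. This gives existence and regularity. The approximations are not known to converge strongly on the fully occupied set, so lower semicontinuity would only compare the entropy with its initial value, cf.\ the discussion of a related class of systems in Ref.~\cite{HB}. We obtain the differential inequality from a chain rule, which applies directly to the limit.

Several of the ideas come from earlier work. The entropy and the identity \eqref{Z} below are taken from Refs.~\cite{BHRW,HRSW}. Galerkin methods in entropy variables appear in Refs.~\cite{E,BPS}, and a regularization of the entropy variable under the time derivative in Ref.~\cite{BHJ}. The compactness argument is a Hilbert space case of the weak continuity of products, see Lemma~5.1 of Ref.~\cite{L} and Ref.~\cite{Mo}. The chain rule relies on a commutator of the type used in Ref.~\cite{DL}, and is related to the density of smooth functions in weighted Sobolev spaces, cf.\ Ref.~\cite{To}. None of these results is used without proof.

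One point in the statement of Ref.~\cite{HRSW} needs care. The entropy there contains the non-periodic potentials $-x$ and $-y$, and its derivative is computed without boundary terms. We prove the inequality for the quantity that this computation differentiates. We also show that it is false for periodic solutions if the potential energy is simply integrated over the unit square, and true in that literal form if the test functions are not required to be periodic.

This paper is organized as follows: Section~\ref{s:model} recalls the model. Section~\ref{s:ex} contains the existence theorem and its complete proof. In Section~\ref{s:bc} we discuss the potential energy and the boundary conditions.

\section{The continuum model for crossing flows}\label{s:model}

Let $\Omega$ be the square $[0,1]^2$ with opposite sides identified, and let $\Omega_T=\Omega\times(0,T)$. We write $H^1$ for the periodic Sobolev space, $H^{-1}$ for its dual, $L^2H^{\pm1}$ for $L^2(0,T;H^{\pm1})$ and $\|\cdot\|$ for the norm of $L^2(\Omega_T)$. The densities $u=(r,b)$ of the red and the blue group, which walk in the $x$- and the $y$-direction, take values in the closure of
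\[
\M=\{(r,b)\in\R^2:\ r>0,\ b>0,\ r+b<1\}.
\]
Throughout we set
\[
\rho=r+b,\qquad s=1-\rho,\qquad R=\sqrt r,\qquad B=\sqrt b,\qquad S=\sqrt s .
\]
The parabolic system of Ref.~\cite{HRSW} with equal side-stepping rates $\gamma_1=\gamma_2=\gamma\geq0$ and with $\eps>0$ is
\begin{equation}\label{system}
\pa_t r+\nabla\cdot J_r=0,\qquad \pa_t b+\nabla\cdot J_b=0,
\end{equation}
where
\[
J_r=\begin{pmatrix} sr-\eps K_1[r]\\ -2\eps K_2[\gamma_0r+\gamma rb]\end{pmatrix},\qquad
J_b=\begin{pmatrix} -2\eps K_1[\gamma_0b+\gamma rb]\\ sb-\eps K_2[b]\end{pmatrix}.
\]
Here $K_1,K_2$ are the components of $K[f]=(1-\rho)\nabla f+f\nabla\rho$. Since $f$ need not be differentiable where $\rho=1$, this expression is understood, as usual, through the product rule:
\begin{equation}\label{K}
K[f]=\nabla(sf)-4Sf\,\nabla S .
\end{equation}
Our only assumption on the rates is
\begin{equation}\label{c}
c:=\min\Big\{1-\frac\gamma2,\ 3\gamma_0-\gamma_0^2-\frac14\Big\}>0,
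\end{equation}
that is, $\gamma<2$ and $|\gamma_0-\frac32|<\sqrt2$. We put $C_0=\frac{2c}5$ and $C=\frac9{2c}$. In Ref.~\cite{HRSW} it is assumed that $\frac18<\gamma_0<1$ and, in the proof of Lemma~1 there, that $\gamma\le1$. In this range $c\ge\tilde C:=\min\{2\gamma_0-\frac14,\frac12(1-\gamma_0)\}>0$. Hence \eqref{c} holds, and our $C_0$ exceeds the dissipation constant $\tilde C/8$ of that paper.

\section{Global existence of weak solutions}\label{s:ex}

With $\ell(z)=z(\log z-1)$, the entropy density
\[
h(u)=\ell(r)+\ell(b)+\tfrac12\ell(s)
\]
is continuous on $\overline\M$ and has a positive definite Hessian in $\M$. The entropy variables are $w=\nabla h(u)=(\log\frac RS+\log R,\ \log\frac BS+\log B)$. The map $\nabla h:\M\to\R^2$ has a smooth inverse $U$, given by
\begin{equation}\label{U}
r=Se^{w_1},\qquad b=Se^{w_2},\qquad\text{where } S>0 \text{ solves } S^2+S(e^{w_1}+e^{w_2})=1 .
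\end{equation}
Its Jacobian $U'=(\nabla^2h)^{-1}$ is positive definite. With the potentials $V_r=-x$ and $V_b=-y$ we define $H(t)=\int_\Omega h(u(t))$ and
\begin{equation}\label{E}
E(t)=\eps H(t)+\int_\Omega\big(r(0)V_r+b(0)V_b\big)+\int_0^t\!\!\int_\Omega W,
\end{equation}
where
\[
W=J_r\cdot\nabla V_r+J_b\cdot\nabla V_b=-J_{r,1}-J_{b,2}.
\]
The last two terms in \eqref{E} are the potential energy of the crowd, if a pedestrian who leaves the square is followed into its next periodic copy. Their derivative $\int_\Omega W$ is the one used in Ref.~\cite{HRSW}, see Section~\ref{s:bc}.

\subsection{Entropy dissipation}

The entropy controls $S\nabla R$ and $S\nabla B$, so we first give these expressions a meaning. Given $S\in L^2H^1$ with $0\le S\le1$, let
\[
\A=\{f\in L^\infty(\Omega_T):\ Sf\in L^2H^1\},\qquad Df=\nabla(Sf)-f\nabla S\quad\text{for }f\in\A .
\]
If $f$ has a bounded gradient, then $Df=S\nabla f$. The following lemma is obvious for smooth $f$. Its general form is needed only for the last step of the proof of Theorem~\ref{main}.

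\begin{lemma}\label{chain}
Let $f=(f_1,\dots,f_m)\in\A^m$ and $F\in C^\infty(\R^m)$, and write $F_i$ for the partial derivatives of $F$.
\begin{enumerate}
\item[(a)] We have $F(f)\in\A$ and $D(F(f))=\sum_iF_i(f)Df_i$.
\item[(b)] If also $f\in C([0,T];H^{-1})$ and $\pa_tf_i+\nabla\cdot(SG_i)=0$ with $G_i\in L^2(\Omega_T)$, then for every $t\in[0,T]$
\[
\int_\Omega F(f(t))-\int_\Omega F(f(0))=\sum_i\int_0^t\!\!\int_\Omega G_i\cdot D(F_i(f)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g^\delta=\eta_\delta*g$ denote mollification in space with an even standard mollifier. For $g\in\A$ we have, at each time,
\[
S(\xi)\nabla g^\delta(\xi)=(\nabla(Sg))^\delta(\xi)+\int\big(S(\xi)-S(\xi-\zeta)\big)\,g(\xi-\zeta)\,\nabla\eta_\delta(\zeta)\,d\zeta .
\]
Since $\|S-S(\cdot-\zeta)\|\le|\zeta|\,\|\nabla S\|$, this gives
\begin{equation}\label{comm}
\|Dg^\delta\|\le\|Dg\|+k\|g\|_\infty\|\nabla S\|,\qquad k=1+\int|\zeta|\,|\nabla\eta_1(\zeta)|\,d\zeta .
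\end{equation}
Moreover $D$ is closed in the following sense. Suppose that $g_\delta\in\A$ are uniformly bounded, that $g_\delta\to g$ in $L^2(\Omega_T)$, and that $\|Dg_\delta\|$ is bounded. Then $g_\delta\nabla S\to g\nabla S$ in $L^2(\Omega_T)$ and $Sg_\delta$ is bounded in $L^2H^1$. Hence $g\in\A$ and $Dg_\delta\rightharpoonup Dg$ in $L^2(\Omega_T)$.

By \eqref{comm} and closedness, $Df_i^\delta\rightharpoonup Df_i$. Therefore
\[
D(F(f^\delta))=\sum_iF_i(f^\delta)Df_i^\delta\rightharpoonup\sum_iF_i(f)Df_i,
\]
and closedness gives (a). For (b), we multiply the mollified equations by $F_i(f^\delta)$ and move the mollifier to this factor:
\[
\int_\Omega F(f^\delta(t))-\int_\Omega F(f^\delta(0))=\sum_i\int_0^t\!\!\int_\Omega G_i\cdot Dg_{i,\delta},\qquad g_{i,\delta}=(F_i(f^\delta))^\delta .
\]
Two applications of \eqref{comm} bound $\|Dg_{i,\delta}\|$, so $Dg_{i,\delta}\rightharpoonup D(F_i(f))$ by closedness. The left-hand side converges because $f(t)$ is bounded for every $t$, by weak continuity.
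\end{proof}

We call $u:\Omega_T\to\overline\M$ \emph{admissible} if $S,SR,SB\in L^2H^1$. For such $u$ we set
\begin{gather*}
p=2DR-R\nabla S,\qquad q=2DB-B\nabla S,\\
d=|DR|^2+|DB|^2+|\nabla S|^2+|\nabla\rho|^2 .
\end{gather*}
If $u$ is smooth with values in $\M$, then $p=SR\,\nabla w_1$ and $q=SB\,\nabla w_2$.

\begin{lemma}\label{diss}
Let $u$ be admissible. Then $J_r=SR\,j_r$ and $J_b=SB\,j_b$, where $|j_r|+|j_b|$ is at most a constant times $1+\sqrt d$. The entropy production $\Pi=j_r\cdot p+j_b\cdot q$ satisfies, almost everywhere,
\begin{equation}\label{point}
\eps\Pi+\theta W+\eps^2C_0\,d\le C\qquad\text{for }\theta\in\{0,1\}.
\end{equation}
\end{lemma}

\begin{proof}
Applying $D$ to $R^2+B^2+S^2=1$ gives $R\,DR+B\,DB=-s\nabla S$. Consequently
\begin{gather}
m:=-\nabla S=\frac{Rp+Bq}{1+s},\nonumber\\
Z^2:=|p|^2+|q|^2=4|DR|^2+4|DB|^2+(1+3s)|\nabla S|^2 .\label{Z}
\end{gather}
As $|\nabla\rho|^2=4s|\nabla S|^2$, it follows that $\frac45d\le Z^2\le4d$. For $f\in\A$, formula \eqref{K} reads $K[f]=S(Df-2f\nabla S)$, so that
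\[
K[r]=SR(p+Rm),\qquad K[b]=SB(q+Bm),\qquad K[rb]=SRB(Bp+Rq).
\]
With $\kappa=2\gamma_0$, the fluxes thus have the stated form with
\begin{align*}
j_r&=\begin{pmatrix}SR\\0\end{pmatrix}-\eps\begin{pmatrix}p_1+Rm_1\\ \kappa(p_2+Rm_2)+2\gamma B(Bp_2+Rq_2)\end{pmatrix},\\
j_b&=\begin{pmatrix}0\\SB\end{pmatrix}-\eps\begin{pmatrix}\kappa(q_1+Bm_1)+2\gamma R(Bp_1+Rq_1)\\ q_2+Bm_2\end{pmatrix}.
\end{align*}
Hence $\Pi=S(Rp_1+Bq_2)-\eps(Q_1+Q_2)$, where
\[
Q_1=p_1^2+\kappa q_1^2+\frac{(Rp_1+\kappa Bq_1)(Rp_1+Bq_1)}{1+s}+2\gamma\,Rq_1(Bp_1+Rq_1),
\]
and $Q_2$ arises from $Q_1$ on replacing $(R,B,p_1,q_1)$ by $(B,R,q_2,p_2)$. We apply $aa'\ge-\frac14(a-a')^2$ to the two products in $Q_1$ and obtain
\[
Q_1\ge\Big(1-\frac\gamma2\Big)p_1^2+\Big(\kappa-\frac{(1-\kappa)^2}4\Big)q_1^2\ge c\,(p_1^2+q_1^2).
\]
By symmetry $Q_1+Q_2\ge cZ^2$. Finally,
\[
W=-s\rho+\eps S(Rp_1+Bq_2)+\eps S(rm_1+bm_2),
\]
and both brackets are at most $Z$ in modulus. Therefore
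\[
\eps\Pi+\theta W\le3\eps Z-c\,\eps^2Z^2\le\frac9{2c}-\frac c2\eps^2Z^2\le C-\eps^2C_0\,d.\qedhere
\]
\end{proof}

\subsection{The existence theorem}

\begin{definition}\label{def}
A function $u\in C([0,T];H^{-1})$ with values in $\overline\M$ is a weak solution of \eqref{system} if $S\in L^2H^1$, $J_r,J_b\in L^2(\Omega_T)$, $\pa_tu\in L^2H^{-1}$ and
\[
\int_0^T\langle\pa_tu,\Phi\rangle\,dt=\int_{\Omega_T}J_r\cdot\nabla\Phi_1+J_b\cdot\nabla\Phi_2\qquad\text{for all }\Phi_1,\Phi_2\in L^2H^1 .
\]
\end{definition}

\begin{theorem}[Global existence]\label{main}
Assume \eqref{c}, let $T>0$, and let $u_0:\Omega\to\M$ be measurable. Then \eqref{system} has an admissible weak solution with $u(0)=u_0$. In particular
\begin{gather*}
\pa_tr,\ \pa_tb\in L^2H^{-1},\qquad \rho,\ \sqrt{1-\rho}\in L^2H^1,\\
\sqrt{1-\rho}\,\nabla\sqrt r:=DR\in L^2(\Omega_T),\qquad \sqrt{1-\rho}\,\nabla\sqrt b:=DB\in L^2(\Omega_T).
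\end{gather*}
The functions $E$ and $H$ are absolutely continuous on $[0,T]$, and for almost every $t$
\begin{equation}\label{ineq}
\frac{\mathrm dE}{\mathrm dt}+\D_0\le C,\qquad \eps\frac{\mathrm dH}{\mathrm dt}+\D_0\le C,\qquad\text{where }\D_0=\eps^2C_0\int_\Omega d .
\end{equation}
\end{theorem}

The theorem in Ref.~\cite{HRSW} is stated with $(1-\rho)\nabla\sqrt r=S\,DR$ and $(1-\rho)\nabla\sqrt b=S\,DB$ in place of $DR$ and $DB$. Its dissipation $\D_1$ is therefore at most $\D_0$.

\begin{proof}
\emph{Step 1: An ordinary differential equation.}
Let $X_n$ be the space of $\R^2$-valued trigonometric polynomials of degree at most $n$. The finite measurable function $\nabla h(u_0)$ is a limit in measure of trigonometric polynomials $w_n^0$. By starting this sequence with $0$ and repeating its terms, we may assume that $w_n^0\in X_n$ and $\int_\Omega|w_n^0|^2\le n$. Note that $U(w_n^0)\to u_0$ in $L^2(\Omega)$, since $U$ is continuous and bounded.

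We look for $w_n(t)\in X_n$ with $w_n(0)=w_n^0$ such that $u_n=U(w_n)$ satisfies
\begin{equation}\label{gal}
\int_\Omega\pa_t\Big(u_n+\frac{w_n}n\Big)\cdot\Phi=\int_\Omega J_r(u_n)\cdot\nabla\Phi_1+J_b(u_n)\cdot\nabla\Phi_2\qquad\text{for all }\Phi\in X_n .
\end{equation}
The left-hand side is $\int_\Omega(U'(w_n)+\frac1nI)\pa_tw_n\cdot\Phi$, and the matrix is positive definite. So \eqref{gal} is a smooth ordinary differential equation in $X_n$ and has a local solution. An index $n$ will mark quantities built from $u_n$. For $\Phi=w_n$ the right-hand side is $\int_\Omega\Pi_n$, and \eqref{point} with $\theta=0$ yields
\[
\eps\frac{\mathrm d}{\mathrm dt}\int_\Omega\Big(h(u_n)+\frac{|w_n|^2}{2n}\Big)+\eps^2C_0\int_\Omega d_n\le C .
\]
Since $h$ is bounded, $w_n$ cannot blow up and exists on $[0,T]$, with
\begin{equation}\label{bounds}
\sup_{t\le T}\frac1n\int_\Omega|w_n(t)|^2+\int_{\Omega_T}d_n\le\text{const}.
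\end{equation}
Thus the fluxes are bounded in $L^2(\Omega_T)$. The functions $S_n$, $S_nR_n$, $S_nB_n$ are bounded in $L^2H^1$, and so are their squares $s_n$, $s_nr_n$, $s_nb_n$.

\smallskip
\emph{Step 2: Compactness.}
Let $\pi_n$ be the $L^2$-orthogonal projection onto $X_n$, which is also a contraction in $H^{-1}$, and set $z_n=\pi_nu_n+w_n/n$. By \eqref{gal} and \eqref{bounds}, $\pa_tz_n$ is bounded in $L^2H^{-1}$ and $z_n(t)$ is bounded in $L^2(\Omega)$. The Arzel\`a--Ascoli theorem gives a subsequence converging in $C([0,T];H^{-1})$ to some $u$. Since $\|z_n(t)-u_n(t)\|_{H^{-1}}=O(n^{-1/2})$ uniformly in $t$, also
\[
u_n\to u\quad\text{in }C([0,T];H^{-1}).
\]
Hence $u(0)=u_0$, the limit takes values in the closed convex set $\overline\M$, $u_n\rightharpoonup u$ in $L^2(\Omega_T)$, and $s\in L^2H^1$. Furthermore
\[
\int_{\Omega_T}(u_n-u)\cdot g_n\to0\qquad\text{whenever $g_n$ is bounded in }L^2H^1 .
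\]
The choice $g_n=(s_n-s,\,s_n-s)$ shows that $\|s_n-s\|\to0$. The choice $g_n=s_nu_n$ shows that
\[
\int_{\Omega_T}s_n|u_n-u|^2=\int_{\Omega_T}(u_n-u)\cdot s_nu_n-\int_{\Omega_T}(u_n-u)\cdot s_nu\ \to\ 0,
\]
because in the last integral $s_nu$ converges strongly and $u_n-u\rightharpoonup0$. Along a further subsequence, $s_n\to s$ almost everywhere and $u_n\to u$ almost everywhere on $\{s>0\}$. By dominated convergence,
\begin{equation}\label{strong}
S_nF(u_n)\to SF(u)\quad\text{in }L^2(\Omega_T)\qquad\text{for every }F\in C(\overline\M).
\end{equation}

\smallskip
\emph{Step 3: The limit equation.}
Taking $F=1,\sqrt r,\sqrt b$ in \eqref{strong} and using the bounds of Step~1, we see that $u$ is admissible and that $\nabla S_n\rightharpoonup\nabla S$ in $L^2(\Omega_T)$. For $F=r,b,rb$, it follows that
\[
\nabla(s_nF(u_n))-4S_nF(u_n)\nabla S_n\to\nabla(sF(u))-4SF(u)\nabla S
\]
in distributions. So the fluxes of $u_n$ converge to those of $u$, and they do so weakly in $L^2(\Omega_T)$ because they are bounded there. Passing to the limit in \eqref{gal} for each fixed trigonometric polynomial $\Phi$ gives \eqref{system} in distributions. As $J_r,J_b\in L^2(\Omega_T)$, the function $u$ is a weak solution.

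\smallskip
\emph{Step 4: The entropy inequality.}
For $\lambda>0$, the function $h_\lambda=\ell(r+\lambda)+\ell(b+\lambda)+\frac12\ell(s+\lambda)$ is smooth near $\overline\M$, and we extend it smoothly to $\R^2$. Lemma~\ref{chain} with $f=u$, $F=h_\lambda$, $G_1=Rj_r$ and $G_2=Bj_b$ gives
\[
\int_\Omega h_\lambda(u(t))-\int_\Omega h_\lambda(u_0)=\int_0^t\!\!\int_\Omega j_r\cdot p_\lambda+j_b\cdot q_\lambda,
\]
where
\[
p_\lambda=\frac{2r}{r+\lambda}DR-\frac s{s+\lambda}R\nabla S,\qquad q_\lambda=\frac{2b}{b+\lambda}DB-\frac s{s+\lambda}B\nabla S .
\]
The gradient of a Sobolev function vanishes almost everywhere on its zero set. Hence $\nabla S=0$ on $\{s=0\}$, $DR=0$ on $\{r=0\}$ and $DB=0$ on $\{b=0\}$. As $\lambda\to0$ we therefore have $p_\lambda\to p$ and $q_\lambda\to q$ in $L^2(\Omega_T)$, while $h_\lambda\to h$ uniformly on $\overline\M$. We conclude that
\[
H(t)-H(0)=\int_0^t\!\!\int_\Omega\Pi\qquad\text{for all }t\in[0,T].
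\]
Thus $H$ and $E$ are absolutely continuous, and \eqref{ineq} is the integral of \eqref{point} over $\Omega$.
\end{proof}

\begin{remark}
Unequal rates can be treated in the same way if $\mu=\gamma_1-\gamma_2$ satisfies $|\mu|<c$, where now $\gamma=\frac12(\gamma_1+\gamma_2)$. The model then adds $-\mu(srb+2\eps sr\,\pa_xb)$ to $J_{r,2}$ and $-\mu(srb+2\eps sb\,\pa_yr)$ to $J_{b,1}$. This changes $\eps\Pi$ by
\[
-\eps\mu SRB(Bp_2+Rq_1)-4\eps^2\mu RB\big(p_2(DB)_1+q_1(DR)_2\big)\le\eps Z+|\mu|\eps^2Z^2,
\]
by \eqref{Z} and $RB\le\frac12$. So Lemma~\ref{diss} holds with $C_0=\frac25(c-|\mu|)$ and $C=8/(c-|\mu|)$. In Step~3 one writes $sr\,\pa_xb=Sr\,\pa_x(Sb)-Srb\,\pa_xS$, and likewise for $sb\,\pa_yr$. Each term is the product of a strongly and a weakly convergent factor.
\end{remark}

\section{The potential energy and the boundary conditions}\label{s:bc}

The entropy is written in Ref.~\cite{HRSW} as
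\[
\widetilde E=\eps H+\int_{[0,1]^2}(rV_r+bV_b).
\]
For a smooth periodic solution, an integration by parts gives
\[
\frac{\mathrm d\widetilde E}{\mathrm dt}=\frac{\mathrm dE}{\mathrm dt}+\int_0^1J_{r,1}(1,y)\,dy+\int_0^1J_{b,2}(x,1)\,dx .
\]
The two boundary integrals do not appear in the computation of Ref.~\cite{HRSW}, which is therefore a computation of $\mathrm dE/\mathrm dt$. This reading is necessary.

\begin{proposition}
Let $u_0(x,y)=U(x/\eps,y/\eps)$ on $[0,1]^2$. There are no periodic weak solution with $u(0)=u_0$ and constants $a>0$, $A\ge0$ such that
\[
\widetilde E(t)+a\int_0^t\!\!\int_\Omega|\nabla\rho|^2\le\widetilde E(0)+At\qquad\text{for almost every }t .
\]
\end{proposition}

\begin{proof}
Since $\eps\nabla h(u_0)=(x,y)$, the datum minimizes the convex integrand of $\widetilde E$ at every point. So $\widetilde E(t)\ge\widetilde E(0)$, and the inequality would imply $\frac1t\int_0^t\int_\Omega|\nabla\rho|^2\le A/a$. The averages $\frac1t\int_0^t\rho$ would then be bounded in the periodic space $H^1$. They tend to $\rho_0$ in $H^{-1}$ as $t\to0$, whence $\rho_0\in H^1$. But by \eqref{U}, $\rho_0$ is smooth on the closed square and strictly increasing in $x$. It thus jumps where the sides $x=0$ and $x=1$ are identified, a contradiction.
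\end{proof}

The linear growth bound does survive up to an additive constant. Indeed $-1\le\widetilde E-\eps H\le0$, so the second inequality in \eqref{ineq} gives
\[
\widetilde E(t_2)+\int_{t_1}^{t_2}\D_0\,dt\le\widetilde E(t_1)+C(t_2-t_1)+1\qquad\text{for all }0\le t_1\le t_2\le T .
\]

\begin{remark}
If $H^1$ in Definition~\ref{def} denotes the Sobolev space of the square without periodicity, the weak formulation describes no-flux boundary conditions. Theorem~\ref{main} holds in this case too, with two changes in the proof. The space $X_n$ is built from the functions $\cos(k\pi x)\cos(l\pi y)$, $0\le k,l\le n$. Lemma~\ref{chain} is reduced to the torus of side $2$ by reflection across the sides, which is odd for the normal component of $G_i$ and even for all other quantities. Now $(V_r,V_b)$ is an allowed test function. Hence $E=\widetilde E$, and \eqref{ineq} holds for $\widetilde E$ itself.
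\end{remark}

\end{document}
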